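\documentclass[a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,enumitem,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of the law of large numbers for finite-range random walks
in dynamic random environments with nonuniform mixing}
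\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Allasia's law of large numbers for
uniformly elliptic random walks with bounded jumps on $\ZZ$, in a dynamic random
environment whose time correlations decay like $H^{-\alpha}$. The proof works with
quenched expectations instead of coupled walks, and it needs only one
renormalization. It covers discrete and continuous time. It also replaces the
condition $\alpha>11$ by $\alpha>0$, and the deviation bound $n^{-\alpha/4}$ by the
optimal bound $n^{-\alpha}$.
\end{abstract}

{\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Nous donnons une preuve courte et autonome de la loi des grands nombres d'Allasia
pour les marches uniform\'ement elliptiques \`a sauts born\'es sur $\ZZ$, dans un
milieu dynamique dont les corr\'elations temporelles d\'ecroissent comme
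$H^{-\alpha}$. Elle utilise des esp\'erances \`a milieu fix\'e plut\^ot qu'un
couplage, et une seule renormalisation. Elle vaut pour tout $\alpha>0$, en temps
discret ou continu, et fournit la borne de d\'eviation optimale $n^{-\alpha}$.
\end{abstract}}

\section{Introduction}

Random walks in random environments were first analyzed on the integer line, in a
medium that does not move. In that setting the law of large numbers (LLN) goes back
to Solomon \cite{Sol} for nearest-neighbor jumps, and it is also known for bounded
jumps \cite{Bre}.

Once the medium evolves in time, ergodicity is no longer enough, as a counterexample
in \cite{BHT} shows. The classical positive results ask that the environment forget
its initial state uniformly. This is the case in \cite{AHR}, which adapts the
regeneration argument of \cite{CZ}, and in \cite{RV}, which studies the environment
seen from the walker. Natural models such as the contact process or the East model
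do not mix in this way.

Blondel, Hil\'ario and Teixeira \cite{BHT} only assume that two space-time boxes of
size $H$, at time distance $H$, have correlations of order at most $H^{-\alpha}$.
For $\alpha>8$ they prove a LLN for nearest-neighbor walks, using renormalization
and a coupling under which walks stay ordered. Longer jumps destroy this order.
Allasia \cite{All} overcame the difficulty for uniformly elliptic walks with bounded
jumps and $\alpha>11$, and bounded the probability of a deviation at time $n$ by
$Cn^{-\alpha/4}$. Related renormalization schemes are used in other settings in
\cite{ABHS,All2,ABBT}. A different approach, for environments with a monotone
density parameter, is taken in \cite{CP}.

The purpose of this paper is to give a simpler proof of the theorems of \cite{All}.
We keep the traps of \cite{BHT}, but we measure their effect on the quenched mean
displacement. One trap then suffices to produce a delay, and the ordering of walks
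is replaced by an elementary inequality between transition probabilities. The same
proof gives the LLN for every $\alpha>0$, with the deviation bound $Cn^{-\alpha}$.

\paragraph{Outline of the paper.}
Section \ref{s:framework} describes the model, states Theorems \ref{t:discrete} and
\ref{t:continuous}, and compares the proof with the earlier ones. In Section
\ref{s:speed} we define an upper speed $v_+$ and prove that the walk rarely exceeds
it. In Section \ref{s:attained} we prove that the walk is rarely slower than $v_+$.
The theorems are deduced from these two statements in Section \ref{ss:final}.

\paragraph{Conventions.}
We write $\NN=\{0,1,\dots\}$, $\NN^*=\NN\setminus\{0\}$, $\RR_+=[0,\infty)$ and
$u^+=\max(u,0)$. A maximum over sites is taken over integers. The letters $c$ and
$C$ stand for positive constants whose values may differ between occurrences.

\section{Framework}\label{s:framework}

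\subsection{Setup of the problem and main result}

The time set $\TT$ is $\NN$ or $\RR_+$. The environment is a random field
$\omega=(\omega_t(x))_{x\in\ZZ,\,t\in\TT}$ with values in a measurable space $S$.
Its law is $\bP$, with expectation $\bE$. In continuous time it is jointly
measurable in time and randomness, so that it can be read at random times. Fix
$\ell,R\in\NN^*$ and, for $\sigma\in S^{2\ell+1}$, a probability vector
$\pi(\sigma;\cdot)$ on $\{-R,\dots,R\}$ that depends measurably on $\sigma$.

\begin{definition}[discrete-time setting]
Given $\omega$, the walk $X$ is the Markov chain which, if $X_t=x$, satisfies
$X_{t+1}=x+z$ with probability
\begin{equation}\label{e:jump}
\pi\big(\omega_t(x-\ell),\dots,\omega_t(x+\ell);z\big).
\end{equation}
Its \emph{quenched} law, when it starts from site $x$ at time $t$, is
$P^\omega_{x,t}$, with expectation $E^\omega_{x,t}$. We set
$\PP=\bE[P^\omega_{0,0}(\cdot)]$.
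\end{definition}

\begin{definition}[continuous-time setting]
Let $T=(T_n)_{n\ge1}$ be a Poisson process of rate $1$, independent of $\omega$.
Given $\omega$ and $T$, the walk starts from $0$ and moves only at the times
$t=T_n$, where it jumps from $x$ to $x+z$ with probability \eqref{e:jump}. The joint
law is again called $\PP$.
\end{definition}

In \cite{All} each jump is a function $g(\sigma,U)$ of the local environment and of
a fresh uniform variable $U$. This gives the same law, with $\pi(\sigma;z)$ the
probability that $g(\sigma,U)=z$. The hypotheses below are those of \cite{All}.

\begin{assumption}[Translation invariance]\label{a:inv}
The law of $\omega$ is preserved by the shifts
$\omega\mapsto(\omega_{t+s}(x+y))_{x,t}$, for $y\in\ZZ$ and $s\in\TT$.
\end{assumption}

A \emph{box} is a set $B=[x,x')\times[t,t')\subseteq\RR^2$, of width $x'-x$ and
height $t'-t$. An event or a random variable is \emph{determined by} $B$ if it is
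measurable with respect to the variables $\omega_s(y)$ with
$(y,s)\in B\cap(\ZZ\times\TT)$.

\begin{definition}
Let $c_0,a,b,\alpha>0$. Property $\mathcal D_\TT(c_0,a,b,\alpha)$ holds if, for
every $H>0$,
\begin{equation}\label{e:mix}
\bP(A\cap A')\le \bP(A)\bP(A')+c_0H^{-\alpha}
\end{equation}
whenever $A$ and $A'$ are determined by two boxes of width at most $aH$ and height
at most $bH$, the top of one being at least $H$ below the bottom of the other.
\end{definition}

\begin{assumption}[Uniform ellipticity]\label{a:ell}
For some $\gamma\in(0,1)$, we have $\pi(\sigma;z)\ge\gamma$ for all $\sigma$ and all
$z\in\{-R,\dots,R\}$.
\end{assumption}

\begin{theorem}[LLN in discrete time]\label{t:discrete}
Suppose that Assumptions \ref{a:inv} and \ref{a:ell} hold, together with
$\mathcal D_\NN(c_0,2R+3,1,\alpha)$ for some $c_0,\alpha>0$. Then $X_n/n$ converges
$\PP$-almost surely to a constant $\nu\in[-R,R]$. For each $\eps>0$ there is
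$C=C(\eps)$ such that
\[
\PP\big(|X_n/n-\nu|\ge\eps\big)\le Cn^{-\alpha}\qquad\text{for all }n\in\NN^*.
\]
\end{theorem}

\begin{theorem}[LLN in continuous time]\label{t:continuous}
Suppose that Assumptions \ref{a:inv} and \ref{a:ell} hold, together with
$\mathcal D_{\RR_+}(c_0,a,b,\alpha)$ for some $c_0,\alpha>0$, $a>2R+3$ and $b>1$.
Then $X_t/t$ converges $\PP$-almost surely to a constant $\nu\in[-R,R]$. For each
$\eps>0$ there is $C=C(\eps)$ such that
\[
\PP\big(|X_t/t-\nu|\ge\eps\big)\le Ct^{-\alpha}\qquad\text{for all }t>0.
\]
\end{theorem}

These statements contain the two main theorems of \cite{All}, which assume
$\alpha>11$ and have $\alpha/4$ in place of $\alpha$ in the conclusion.

\subsection{Examples}

The mixing property is discussed in \cite{BHT,All} for the contact process, renewal
chains and dynamics with a spectral gap. The following example, which is not used
later, shows that the exponent in Theorem \ref{t:discrete} cannot be improved.

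Let $(L_s)_{s\in\ZZ}$ be independent $\NN$-valued variables with
$\bP(L_s\ge m)=\frac12m^{-1-\alpha}$ for $m\ge1$. For all $x$, set $\omega_t(x)=1$
if $t$ lies in one of the intervals $[s,s+L_s)$, and $\omega_t(x)=0$ otherwise. Two
time windows at distance $H$ interact only through intervals that bridge the gap,
and such an interval exists with probability at most $CH^{-\alpha}$. So the mixing
property holds with exponent $\alpha$. Take a uniformly elliptic walk whose mean
jump is $\omega_t(x)/2$. Its speed is $\nu=\frac12\bP(\omega_0(0)=1)<\frac12$.
However, with probability at least $cn^{-\alpha}$ a single interval covers $[0,n)$,
and then the walk has drift $\frac12$ up to time $n$.

\subsection{Comparison with \cite{All} and \cite{BHT}}

Several of our ingredients are borrowed. From \cite{BHT}, and its adaptation in
\cite{All}, we take the idea of an upper speed, the trapped and threatened points,
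the tripling of scales in Lemma \ref{l:threat}, and the recursion \eqref{e:rec} for
a density along all allowed paths. From \cite{All} we take the reduction to discrete
time, and the observation that ellipticity lets a walk merge with a slower one
instead of jumping over it. Lemma \ref{l:order} is a quenched form of that
observation, proved by the usual maximum principle argument.

The proof in \cite{All} runs three multi-scale arguments: one for the deviation
bounds, one for threatened points and one for their density along paths. It then
draws barrier walks at random, and uses stopping times to count those that are
crossed. Three changes remove most of this work.
\begin{itemize}[leftmargin=*]
\item \emph{Delays are measured in quenched mean.} A trap delays the walk only with
positive probability, but it lowers the quenched mean by a definite amount, for all
nearby starting points at once. So we need no coupling of walks, no random barriers
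and no count of crossings.
\item \emph{The renormalization is done once.} It is stated as a finite-size
criterion (Proposition \ref{p:criterion}), which gives both the deviation bound and
the final contradiction. It is an induction over all integers, so there is no
sequence of scales and no interpolation.
\item \emph{The size $h$ of the traps tends to infinity first.} The mixing error
then disappears from the estimate on threatened points, which reduces to repeated
squaring.
\end{itemize}
Unlike \cite{BHT}, and like \cite{All}, we require ellipticity, and our jump times
are independent of the environment.

\subsection{Tools of the proof}

From now on, except in Section \ref{sss:continuous}, time is discrete and the
hypotheses of Theorem \ref{t:discrete} are in force.

\subsubsection{Localization in boxes}

For $x\in\RR$, $t\in\NN$ and $H\in\NN^*$, let
\[
B_H(x,t)=[x-(R+1)H,\;x+(R+2)H)\times[t,t+H).
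\]
Inequality \eqref{e:mix} applies to events determined by $B_H(x,t)$ and $B_H(x',t')$
as soon as $|t-t'|\ge2H$.

\begin{fact}\label{f:box}
Let $\ell\le h\le H$ be integers.
\begin{enumerate}[label=(\roman*)]
\item For a site $y\in[x-1,x+h)$, the law under $P^\omega_{y,t}$ of the first $h$
steps is determined by $B_h(x,t)$.
\item If $0\le s\le H-h$ and $x-Rs\le x'\le x+H-h+Rs$, then
$B_h(x',t+s)\subseteq B_H(x,t)$.
\end{enumerate}
\end{fact}

Indeed, the first $h$ steps only read sites within distance
$R(h-1)+\ell\le(R+1)h-1$ of $y$, and (ii) is a comparison of endpoints.

\subsubsection{Concentration inequalities}

We use two standard bounds. The first is Azuma's inequality \cite{Azu}: a sum of $N$
martingale differences, each bounded by $d$ in absolute value, exceeds $u>0$ with
probability at most $\exp(-u^2/(2Nd^2))$. The second is the Chernoff bound for the
Poisson process: if $\mathcal N_t=\#\{n\ge1:T_n\le t\}$, then for each $\kappa>0$,
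\begin{equation}\label{e:chernoff}
\PP(|T_n-n|\ge\kappa n)\le Ce^{-cn},\qquad
\PP(|\mathcal N_t-t|\ge\kappa t)\le Ce^{-ct}.
\end{equation}

\subsubsection{Road map of the proof}

The criterion says the following. If at one scale the quenched mean speed is at most
$v$, except with probability $\eps^K$, then the upper speed $v_+$ is at most
$v+C\eps$. Now suppose that at arbitrarily large scales $h$ the walk is
substantially slower than $v_+$, with probability bounded below. Traps then lower
the quenched mean speed at scale $rh$ to $v_+-c/r$, except with a probability that
is smaller than any power of $1/r$. The criterion turns this into $v_+<v_+$.

\section{Limiting speed}\label{s:speed}

\subsection{Definitions and main results}

For $n\in\NN^*$ and $v\in\RR$, define
\[
p_n(v)=\bP\Big(\max_{0\le x<n}E^\omega_{x,0}[X_n-x]>vn\Big),\qquad
e_n(v)=\frac1n\,\bE\Big[\max_{0\le x<n}E^\omega_{x,0}\big[(X_n-x-vn)^+\big]\Big].
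\]
The \emph{upper speed} is
\[
v_+=\inf\{v\in\RR:\ e_n(v)\to0\text{ as }n\to\infty\}.
\]
We have $e_n(v)=0$ for $v\ge R$ and $e_n(v)\ge-R-v$ for all $v$, so $v_+\in[-R,R]$.
Each $e_n$ is non-increasing and $1$-Lipschitz, so
\begin{equation}\label{e:ev}
e_n(v_+)\xrightarrow[n\to\infty]{}0 .
\end{equation}
By Markov's inequality, for $\eps>0$,
\begin{equation}\label{e:markov}
p_n(v+\eps)\le e_n(v)/\eps
\qquad\text{and}\qquad
\PP\big(X_n\ge(v+\eps)n\big)\le e_n(v)/\eps .
\end{equation}

\begin{proposition}[finite-size criterion]\label{p:criterion}
There are $K>0$ and $\eps_0\in(0,1)$, depending only on $R$, $c_0$ and $\alpha$,
with the following property. Let $0<\eps\le\eps_0$ and $v\in\RR$, and suppose that
$p_h(v)\le\eps^K$ for some integer $h\ge\ell$. Then there is $C$ such that
$e_n(v+12R\eps)\le Cn^{-\alpha}$ for all $n\in\NN^*$.
\end{proposition}

\begin{corollary}\label{c:two}\leavevmode
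\begin{enumerate}[label=(\alph*)]
\item For each $\eps>0$ there is $C$ such that
$\PP(X_n\ge(v_++\eps)n)\le Cn^{-\alpha}$ for all $n\in\NN^*$.
\item For all $0<\eps\le\eps_0$ and all integers $h\ge\ell$, we have
$p_h(v_+-13R\eps)>\eps^K$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $0<\eps\le\eps_0$. By \eqref{e:ev} and \eqref{e:markov},
$p_h(v_++\eps)\le\eps^K$ for large $h$. The criterion gives
$e_n(v_++13R\eps)\le Cn^{-\alpha}$. Since $\eps$ is arbitrarily small, (a) follows
from \eqref{e:markov}. If (b) failed, the criterion would give
$e_n(v_+-R\eps)\to0$, against the definition of $v_+$.
\end{proof}

\begin{proposition}\label{p:lower}
For each $\eps>0$, we have $\PP(X_n\le(v_+-\eps)n)\to0$ as $n\to\infty$.
\end{proposition}

Proposition \ref{p:criterion} is proved in Section \ref{ss:criterion}, and
Proposition \ref{p:lower} in Section \ref{s:attained}. We first derive the theorems
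from them.

\subsection{Proof of Theorems \ref{t:discrete} and \ref{t:continuous}}\label{ss:final}

\subsubsection{Discrete time}

Set $\nu=v_+$. By Corollary \ref{c:two}(a) and Proposition \ref{p:lower},
$X_n/n\to\nu$ in probability.

The process $-X$ is the walk in the environment $(\omega_t(-x))_{x,t}$ with jump law
$\pi(\sigma_\ell,\dots,\sigma_{-\ell};-z)$. This model satisfies the same
hypotheses, since the mirror image of a box contains the same lattice points as some
box of equal dimensions. So $-X_n/n$ converges in probability to the upper speed of
the reflected model, which must therefore be $-\nu$. Corollary \ref{c:two}(a),
applied to $X$ and to $-X$, gives the deviation bound.

Fix an integer $d>1/\alpha$. By the Borel--Cantelli lemma, $X_n/n\to\nu$ almost
surely along $n=k^d$. The jumps are bounded and $(k+1)^d/k^d\to1$, so the whole
sequence converges. \qed

\subsubsection{Continuous time}\label{sss:continuous}

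Set $T_0=0$. The process $\tilde X_n=X_{T_n}$ is the discrete-time walk in the
environment $\tilde\omega_n=\omega_{T_{n+1}}$. We check that $\tilde\omega$
satisfies the hypotheses of Theorem \ref{t:discrete}.

Given $T$, Assumption \ref{a:inv} allows us to shift $\omega$ by $(y,T_m)$ without
changing its law. Since $(T_{m+n}-T_m)_{n\ge1}$ has the law of $T$, the field
$\tilde\omega$ is translation invariant.

Let $A$ and $A'$ be events for $\tilde\omega$ as in \eqref{e:mix}, with parameters
$2R+3$ and $1$. We may assume that $H\ge1$. These events involve $\omega$ at the
times $T_{n_0},\dots,T_{n_1}$ and $T_{n_2},\dots,T_{n_3}$ respectively, where
$n_1-n_0\le H$, $n_3-n_2\le H$ and $n_2-n_1\ge H$. Choose $\kappa\in(0,1)$ with
$(1-\kappa)a\ge2R+3$ and $(1-\kappa)b\ge1+\kappa$. By \eqref{e:chernoff}, except
with probability $Ce^{-cH}$,
\[
T_{n_1}-T_{n_0}<(1+\kappa)H,\qquad T_{n_3}-T_{n_2}<(1+\kappa)H,\qquad
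T_{n_2}-T_{n_1}>(1-\kappa)H .
\]
For such $T$, property $\mathcal D_{\RR_+}(c_0,a,b,\alpha)$ at scale $(1-\kappa)H$
gives
\[
\PP(A\cap A'\mid T)\le\PP(A\mid T)\,\PP(A'\mid T)+c_0\big((1-\kappa)H\big)^{-\alpha}.
\]
By stationarity, $\PP(A\mid T)$ depends only on the increments of $T$ between the
indices $n_0$ and $n_1$, and $\PP(A'\mid T)$ only on those between $n_2$ and $n_3$.
These two variables are therefore independent. Taking expectations, we obtain
$\mathcal D_\NN(C,2R+3,1,\alpha)$ for $\tilde\omega$.

Theorem \ref{t:discrete} thus applies to $\tilde X$. Finally,
$X_t=\tilde X_{\mathcal N_t}$, so
$|X_t-\tilde X_{\lfloor t\rfloor}|\le R\,|\mathcal N_t-\lfloor t\rfloor|$. The
deviation bound for $t\ge1$ follows from \eqref{e:chernoff}, and for $t<1$ it holds
with any $C\ge1$. Almost sure convergence follows from $\mathcal N_t/t\to1$. \qed

\subsection{Deviation bounds: proof of Proposition \ref{p:criterion}}\label{ss:criterion}

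\subsubsection{Bad cells along allowed paths}

Fix an integer $h\ge\ell$ and an event $F$ determined by $B_h(0,0)$. A \emph{cell}
is a pair $(i,j)\in\ZZ\times\NN$. It is \emph{bad} if $F$ occurs for the environment
shifted by $(ih,jh)$. An \emph{allowed path} of length $n$ is a sequence of cells
$(i_k,j+k)_{0\le k<n}$ with $|i_{k+1}-i_k|\le R$. Let $M_n(i,j)$ be the largest
number of bad cells on such a path with $i\le i_0<i+n$. This variable has the law of
$M_n:=M_n(0,0)$, and by Fact \ref{f:box}(ii) it is determined by $B_{nh}(ih,jh)$.

\begin{lemma}\label{l:cells}
There are $K>0$ and $\eps_0\in(0,1)$, depending only on $R$, $c_0$ and $\alpha$,
such that, if $0<\eps\le\eps_0$ and $\bP(F)\le\eps^K$, then
$\bP(M_N>5\eps N)\le C(\eps)N^{-\alpha}$ for all $N\in\NN^*$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We show that, for all integers $1\le n\le N$ and all $\rho\ge0$,
\begin{equation}\label{e:rec}
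\bP(M_N>\rho N+3n)\le(2R+3)^2\,(N/n)^4\,\big(\bP(M_n>\rho n)^2+c_0n^{-\alpha}\big).
\end{equation}
The paths that define $M_N$ stay in $[-RN,(R+1)N)\times[0,N)$. Consider the cells
$(i,j)\in n\ZZ\times n\NN$ such that $j\le N-n$ and $[i,i+n)$ meets $[-RN,(R+1)N)$.
There are at most $(2R+3)(N/n)^2$ of them. Call such a cell \emph{heavy} if
$M_n(i,j)>\rho n$.

Cut a path into $\lfloor N/n\rfloor$ pieces of length $n$ and a shorter remainder.
If the heavy cells occupy at most two values of $j$, then all pieces but two contain
at most $\rho n$ bad cells, so $M_N\le\rho N+3n$. Otherwise there are heavy cells
$(i,j)$ and $(i',j')$ with $|j-j'|\ge2n$. A union bound over such pairs, and
\eqref{e:mix} with $H=nh\ge n$, give \eqref{e:rec}.

\medskip\noindent
\textbf{Step 2.} Let $\beta=\alpha/(3\alpha+12)$, which lies in $(0,1/3)$, and take
$n=\lceil N^{1-\beta}\rceil$. Then $(N/n)^4n^{-\alpha}\le N^{-2\alpha/3}$. Moreover,
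as $N\to\infty$, we have $n/N\sim N^{-\beta}$ and $n^{-\beta}\sim N^{-\beta+\beta^2}$.
Hence there is $N_0\ge2R+1$ such that, for $N\ge N_0$,
\begin{equation}\label{e:N0}
n<N,\qquad N^{-\beta}+3n/N\le n^{-\beta},\qquad
(2R+3)^2(1+c_0)(N/n)^4n^{-\alpha}\le N^{-\alpha/2}.
\end{equation}
Set $\eps_0=N_0^{-\beta}$ and $K=(\alpha+5)/\beta$. Given $\eps$ and $F$ as in the
statement, let $L=\eps^{-1/\beta}$, so that $L\ge N_0$ and
$\bP(F)\le L^{-\alpha-5}$. We prove by strong induction that
\begin{equation}\label{e:induction}
\bP\big(M_N>(\eps-N^{-\beta})N\big)\le N^{-\alpha/2}
\qquad\text{for all integers }N\ge L.
\end{equation}
Note that $\eps-N^{-\beta}\ge0$ in this range. If $N\le L^2$, a union bound over
cells suffices:
\[
\bP(M_N>0)\le(2R+1)N^2L^{-\alpha-5}\le L^{-\alpha}\le N^{-\alpha/2}.
\]
If $N>L^2$, then $L\le n<N$. Apply \eqref{e:rec} with $\rho=\eps-n^{-\beta}$. By the
induction hypothesis, $\bP(M_n>\rho n)^2\le n^{-\alpha}$. By \eqref{e:N0}, we have
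$\rho N+3n\le(\eps-N^{-\beta})N$, and the right-hand side of \eqref{e:rec} is at most
$N^{-\alpha/2}$. This proves \eqref{e:induction}.

\medskip\noindent
\textbf{Step 3.} Apply \eqref{e:rec} once more, now with $\rho=\eps$ and
$n=\lceil\eps N\rceil$. For large $N$ we have $n\ge L$ and $3n\le4\eps N$, so
\eqref{e:induction} gives
$\bP(M_N>5\eps N)\le(2R+3)^2\eps^{-4}(1+c_0)(\eps N)^{-\alpha}$. The remaining values
of $N$ are absorbed in $C(\eps)$.
\end{proof}

\subsubsection{From cells to the walk}

\begin{proof}[Proof of Proposition \ref{p:criterion}]
Take $K$ and $\eps_0$ from Lemma \ref{l:cells}, and let $F$ be the event whose
probability is $p_h(v)$. It is determined by $B_h(0,0)$, by Fact \ref{f:box}(i).
Since $p_h(v)<1$, we have $v\ge-R$.

Let $N=\lceil n/h\rceil$. Fix an environment in which $M_N\le5\eps N$ and a site
$0\le x<n$, and work under $P^\omega_{x,0}$. The cells
$(\lfloor X_{jh}/h\rfloor,j)$, $0\le j<N$, form one of the allowed paths that define
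$M_N$. The drift
\[
D_j=E^\omega_{x,0}\big[X_{(j+1)h}-X_{jh}\,\big|\,X_0,\dots,X_{jh}\big]
\]
is at most $vh$ when the $j$-th cell is not bad, and it is always at most
$Rh\le vh+2Rh$. Therefore
\[
\sum_{j<N}D_j\le(v+10R\eps)Nh .
\]
The variable $X_{Nh}-x-\sum_{j<N}D_j$ is a sum of $N$ martingale differences bounded
by $2Rh$. By Azuma's inequality it is at most $R\eps Nh$, except with probability
$e^{-\eps^2N/8}$. When it is, we get
\[
X_n-x\le(v+11R\eps)Nh+Rh\le(v+12R\eps)n,
\]
provided $n$ exceeds a threshold that does not depend on $x$ or $\omega$. Since
$X_n-x-vn\le2Rn$ in all cases, we conclude that for large $n$,
\[
e_n(v+12R\eps)\le2R\big(\bP(M_N>5\eps N)+e^{-\eps^2N/8}\big)\le Cn^{-\alpha}.
\]
Enlarging $C$ covers the other values of $n$.
\end{proof}

\section{The upper speed is attained: proof of Proposition \ref{p:lower}}\label{s:attained}

\subsection{Setup of the proof}

The next lemma replaces the ordering of nearest-neighbor walks. It is the only place
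where ellipticity is used.

\begin{lemma}\label{l:order}
For every environment, all times $s\le t$, all $z\in\RR$ and all sites $x\le y$,
\[
P^\omega_{x,s}(X_t\le z)\ge\gamma\,P^\omega_{y,s}(X_t\le z).
\]
\end{lemma}

\begin{proof}
Write $u_s(x)=P^\omega_{x,s}(X_t\le z)$ and use backward induction on $s$. The case
$s=t$ is clear. For $s<t$, the number $u_s(y)$ is an average of values of $u_{s+1}$,
so there is a site $y'$ with $|y'-y|\le R$ and $u_{s+1}(y')\ge u_s(y)$. Note that
$y'\ge x-R$. If $y'\le x+R$, the walk jumps from $x$ to $y'$ with probability at
least $\gamma$. If $y'>x+R$, every site $x'$ that it can jump to satisfies
$x'\le y'$, so $u_{s+1}(x')\ge\gamma u_{s+1}(y')$ by the induction hypothesis. In
both cases, $u_s(x)\ge\gamma u_{s+1}(y')\ge\gamma u_s(y)$.
\end{proof}

For the rest of the paper, suppose that Proposition \ref{p:lower} is false. Then
there are $\delta\in(0,1)$ and an infinite set $\mathcal H$ of integers $h\ge\ell$
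such that
\begin{equation}\label{e:slow}
\PP\big(X_h\le(v_+-3\delta)h\big)\ge2\delta\qquad\text{for all }h\in\mathcal H.
\end{equation}
All limits in $h$ below are taken along $\mathcal H$.

\subsection{Trapped and threatened points}

\begin{definition}
A point $(y,t)\in\ZZ\times\NN$ is \emph{$h$-trapped} if
\[
P^\omega_{y,t}\big(X_{t+h}\le y+(v_+-3\delta)h\big)\ge\delta .
\]
A point $(w,t)\in\RR\times\NN$ is \emph{$(h,r)$-threatened} if at least one of the
points $(\lfloor w+iv_+h\rfloor,\,t+ih)$, $0\le i<r$, is $h$-trapped.
\end{definition}

Let $q_m(h)$ be the supremum, over $(w,t)$, of the probability that $(w,t)$ is not
$(h,3^m)$-threatened.

\begin{lemma}\label{l:threat}
For every $m\in\NN$, we have $\limsup_{h\to\infty}q_m(h)\le(1-\delta)^{2^m}$.
\end{lemma}

\begin{proof}
A $[0,1]$-valued variable with mean at least $2\delta$ is at least $\delta$ with
probability at least $\delta$. So \eqref{e:slow} and translation invariance give
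$q_0(h)\le1-\delta$.

Let $H=3^mh$. If $(w,t)$ is not $(h,3^{m+1})$-threatened, then neither $(w,t)$ nor
$(w+2v_+H,t+2H)$ is $(h,3^m)$-threatened. By Fact \ref{f:box} and $|v_+|\le R$,
these two events are determined by $B_H(w,t)$ and $B_H(w+2v_+H,t+2H)$. Hence
\eqref{e:mix} gives $q_{m+1}(h)\le q_m(h)^2+c_0h^{-\alpha}$, and the lemma follows
by induction on $m$.
\end{proof}

\subsection{Delays}

Fix $m\in\NN$, and set $r=3^m$ and $\lambda=\gamma\delta^2/4$. For $h\in\mathcal H$,
the total gain of the walk over speed $v_+$, during $r$ periods of length $h$, is
\[
W=\sum_{i=0}^{r-1}\big(X_{(i+1)h}-X_{ih}-v_+h\big)^+ .
\]
Let $\mathcal G_h$ be the set of environments such that
\begin{enumerate}[label=(G\arabic*)]
\item $(k\delta h,0)$ is $(h,r)$-threatened for every integer $1\le k\le r/\delta+2$;
\item $E^\omega_{x,0}[W]\le\lambda h$ for every site $0\le x<rh$.
\end{enumerate}
Until time $rh$, a walk started in $[0,rh)$ stays in $[-Rrh,(R+1)rh)$, which is a
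union of $(2R+1)r$ intervals of length $h$. We bound each term of $W$ using the
Markov property at time $ih$, and bound the maximum over these intervals by their
sum. Translation invariance then gives
\[
\bE\Big[\max_{0\le x<rh}E^\omega_{x,0}[W]\Big]\le(2R+1)r^2\,h\,e_h(v_+).
\]
By \eqref{e:ev} and Markov's inequality, the probability of (G2) tends to $1$ as
$h\to\infty$. With Lemma \ref{l:threat}, this yields
\begin{equation}\label{e:G}
\limsup_{h\to\infty}\bP(\mathcal G_h^c)\le(r/\delta+2)(1-\delta)^{2^m}.
\end{equation}

\begin{lemma}\label{l:delay}
If $\omega\in\mathcal G_h$, then $E^\omega_{x,0}[X_{rh}-x]\le v_+rh-\lambda h$ for
every site $0\le x<rh$.
\end{lemma}

\begin{proof}
Work under $P^\omega_{x,0}$ and let $Y_i=X_{ih}-x-iv_+h$. Then $Y_0=0$, and
$Y_{i'}-Y_i\le W$ for $0\le i\le i'\le r$. By (G1), there is
$w\in[x+\delta h,x+2\delta h]$ such that $(w,0)$ is $(h,r)$-threatened. Choose
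$0\le i<r$ such that $(y,ih)$ is $h$-trapped, where $y=\lfloor w+iv_+h\rfloor$. The
pair $(y,i)$ depends only on $\omega$ and $x$.

By (G2) and Markov's inequality, $W\le\delta h$ with probability at least $1/2$. In
that case $Y_i\le\delta h$, so the integer $X_{ih}$ is at most $w+iv_+h$, and
therefore at most $y$. By the Markov property at time $ih$ and Lemma \ref{l:order},
the event
\[
\mathrm{Del}=\big\{X_{(i+1)h}\le y+(v_+-3\delta)h\big\}
\]
has probability at least $\gamma\delta/2$. On this event,
$Y_{i+1}\le w-x-3\delta h\le-\delta h$, and so $Y_r\le W-\delta h$. Off this event we
still have $Y_r\le W$. Consequently,
\[
E^\omega_{x,0}[Y_r]\le E^\omega_{x,0}[W]-\delta h\,P^\omega_{x,0}(\mathrm{Del})
\le\lambda h-\frac{\gamma\delta^2}{2}\,h=-\lambda h. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lower}]
Let $\eps=\lambda/(13Rr)$, which is at most $\eps_0$ when $m$ is large. By Corollary
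\ref{c:two}(b) and Lemma \ref{l:delay}, for every $h\in\mathcal H$,
\[
\eps^K<p_{rh}(v_+-\lambda/r)\le\bP(\mathcal G_h^c).
\]
Letting $h\to\infty$ and using \eqref{e:G}, we find that for all large $m$,
\[
\Big(\frac{\lambda}{13R\cdot3^m}\Big)^K\le\Big(\frac{3^m}{\delta}+2\Big)(1-\delta)^{2^m}.
\]
The left-hand side decays exponentially in $m$ and the right-hand side doubly
exponentially, which is a contradiction.
\end{proof}

\end{document}
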